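\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\up}{\overline{d}}
\newcommand{\down}{\underline{d}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title[Graded Betti Numbers, One Variable at a Time]{Graded Betti
  Numbers of Cohen-Macaulay Modules, One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short elementary proof that the Betti diagram of a graded
  Cohen-Macaulay module is a positive combination of a chain of pure
  diagrams, and that pure resolutions of every type exist. Boij and
  S\"oderberg conjectured this and proved it in special cases, and
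  Eisenbud and Schreyer proved it in general. We obtain both
  statements, in every codimension and over every field, from a single
  mapping cone that removes one variable from a free complex.
\end{abstract}

\maketitle

\section{Introduction}
Up to a rational factor, the graded Betti numbers of Cohen-Macaulay
modules over a polynomial ring are governed by the \emph{pure}
resolutions, those in which each free module is generated in one
degree. Boij and S\"oderberg~\cite{BS} conjectured that pure
resolutions exist for all increasing sequences of degrees, and that
every Betti diagram is a positive combination of a chain of pure
diagrams. They showed that this implies the Multiplicity conjecture,
and they proved it in codimension one and for modules of codimension
two generated in one degree. They also found positive expansions for
complete intersections and for Gorenstein algebras of codimension
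three. Their arguments draw on lexicographic submodules, compressed
level modules and the structure theory of Gorenstein ideals.

Eisenbud, Fl{\o}ystad and Weyman~\cite{EFW} constructed the pure
resolutions in characteristic zero, and Eisenbud and
Schreyer~\cite{ES1} proved the conjectures in full. The simplest
proofs we know are the later one of Eisenbud and Schreyer~\cite{ES3}
and that of Eisenbud and Erman~\cite{EE}; see \cite{F} for a survey.
The proof in \cite{ES3} has four parts. Pure resolutions are built by
pushing down Koszul complexes from products of projective spaces.
Vector bundles with supernatural cohomology are built by a second
construction. A pairing between resolutions and bundles is shown to be
non-negative by a spectral sequence. Finally, the outer facets of the
fan of pure diagrams are classified and matched with these pairings.
In \cite{EE} the pairing is replaced by a functor between derived
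categories, with pure resolutions and supernatural bundles taken as
input.

The proof given here rests on one statement,
Proposition~\ref{Step}. From a minimal free complex with homology of
finite length and an integer $z$, it produces a complex of the same
kind in one variable fewer, in which the Betti numbers of degree $j$
are multiplied by
$$
|z-j|.
$$
The new complex is a mapping cone with an explicit basis. Applied
repeatedly to a Koszul complex, the operation yields every pure
resolution (Section~\ref{Existence}). Applied repeatedly to an
arbitrary resolution, it ends in one variable, where a rank estimate
gives an inequality on the original Betti numbers
(Proposition~\ref{Inequality}). This inequality says that greedy
subtraction of pure diagrams never gets stuck (Section~\ref{Greedy}).
We use no sheaf cohomology, spectral sequences or derived categories,
and no description of the fan. Beyond the basic properties of minimal
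resolutions, we quote only the Auslander-Buchsbaum formula and
artinian reduction.

The result, Theorem~\ref{Main}, is not new, and the proof owes several
ideas to the papers above. The numerical effect of our operation
extends the linear map on diagrams of \cite[Lemma~3.3]{BS}, and the
greedy algorithm is also from \cite{BS}. Geometrically, the operation
is a direct image along a projective line. Such direct images are used
in \cite[\S5]{ES1} to delete terms from a Koszul complex, and products
of lines give the supernatural bundles of \cite[\S6]{ES1}. Our
inequalities are the facet inequalities of \cite{ES1}, and the final
rank estimate has a counterpart in \cite{ES3}. Allowing complexes with
homology and passing to one variable are ideas of \cite{EE}. For
cohomology tables, a greedy algorithm is checked directly against
inequalities in \cite{ES2}. What we add is that the passage to one
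variable can be made in elementary steps within one class of
complexes, and that the same step proves both halves of the theorem.

The earlier methods give more than we prove here. They also describe
the cohomology tables of vector bundles~\cite{ES1} and the Betti
diagrams of modules that are not Cohen-Macaulay~\cite{BS2}. We treat
only the statements made in \cite{BS}.

\section{Betti diagrams and pure diagrams}
Let $k$ be any field and let $R=k[x_1,\dots,x_n]$ have the standard
grading. A \emph{diagram} is an array $D=(D_{i,j})$ of rational
numbers, indexed by pairs of integers, with finitely many non-zero
entries. If $F$ is a bounded complex of finitely generated graded free
modules, $\beta_{i,j}(F)$ denotes the number of elements of degree $j$
in a homogeneous basis of $F_i$. The \emph{Betti diagram} $\beta(M)$
of a finitely generated graded module $M$ is $\beta(F)$, where $F$ is
its minimal free resolution.

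Let $M$ be Cohen-Macaulay of codimension $p$. If $p=0$ then $M$ is
free, so we assume $p\geq1$ throughout. The Betti diagram does not
change when we extend $k$ to an infinite field and divide $R$ and $M$
by an $M$-regular sequence of $n-p$ linear forms. This \emph{artinian
reduction} turns $M$ into a module of finite length in $p$ variables.
Its Hilbert series, multiplied by $(1-t)^p$, is
$\sum(-1)^i\beta_{i,j}(M)t^j$. Differentiating at $t=1$ shows that
$D=\beta(M)$ satisfies the equations of Herzog and K\"uhl~\cite{HK},
\begin{equation}\label{HK}
  \sum_{i,j}(-1)^iP(j)D_{i,j}=0
  \quad\text{for all polynomials $P$ with $\deg P<p$.}
\end{equation}

\begin{dfn}
  A \emph{degree sequence} of codimension $p$ is a sequence of
  integers $d=(d_0<d_1<\dots<d_p)$. The \emph{pure diagram} $\pi(d)$
  has the entries
$$
\pi(d)_{i,d_i}=\prod_{l\neq i}\frac{1}{|d_l-d_i|},
\qquad 0\leq i\leq p,
$$
  and is zero elsewhere. We write $d\leq d'$ if $d_i\leq d'_i$ for all
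  $i$, and $d<d'$ if in addition $d\neq d'$. A \emph{chain} is a
  totally ordered set of degree sequences.
\end{dfn}

Pure diagrams satisfy (\ref{HK}) as well. Indeed, for $D=\pi(d)$ the
sum is, up to sign, the coefficient of degree $p$ in the Lagrange
interpolation formula for $P$ at the points $d_0,\dots,d_p$.

\begin{thm}\label{Main}
  Let $1\leq p\leq n$, and consider degree sequences of codimension
  $p$.
  \begin{enumerate}
  \item[a)] For every $d$, the diagram $(d_p-d_0)!\,\pi(d)$ is the
    Betti diagram of a Cohen-Macaulay $R$-module of codimension $p$.
  \item[b)] The Betti diagram of every Cohen-Macaulay $R$-module of
    codimension $p$ can be written in exactly one way as
    $c_1\pi(d^1)+\dots+c_s\pi(d^s)$, with $d^1<\dots<d^s$ and with
    positive rational numbers $c_1,\dots,c_s$.
  \item[c)] Every non-negative rational combination of pure diagrams
    has an expansion as in \textup{b)}.
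  \end{enumerate}
\end{thm}

\begin{rmk}
  In \cite{BS} diagrams are scaled so that $\sum_jD_{0,j}=1$, and are
  confined to a range $\down_i\leq j\leq\up_i$. Scaling turns positive
  combinations into convex ones, and the terms of a positive expansion
  lie in any range that contains their sum. Hence Theorem~\ref{Main}
  amounts to Conjectures~2.4 and~2.10 of \cite{BS}, and it contains
  Theorems~3.4, 4.3 and~4.4 of that paper.
\end{rmk}

\section{Removing a variable}
In this section $R=k[x_1,\dots,x_p]$. Our operation does not always
take resolutions to resolutions, so we work in a larger class.

\begin{dfn}
  An \emph{artinian complex} in $p$ variables is a bounded complex $F$
  of finitely generated graded free $R$-modules, with a degree
  preserving differential $\partial:F_i\to F_{i-1}$, such that
  \begin{enumerate}
  \item[a)] $F$ is minimal, that is,
    $\partial F\subseteq(x_1,\dots,x_p)F$, and
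  \item[b)] the homology of $F$ has finite length.
  \end{enumerate}
  Negative indices $i$ are allowed.
\end{dfn}

We need two standard facts. The second is a case of the acyclicity
lemma of Peskine and Szpiro~\cite{PS}.

\begin{lemma}\label{Standard}
  Let $F$ be an artinian complex in $p$ variables.
  \begin{enumerate}
  \item[a)] If $T$ is a commutative $R$-algebra in which
    $x_1,\dots,x_p$ generate the unit ideal, then $F\otimes_RT$ is
    exact.
  \item[b)] If $F_i=0$ for $i<0$ and for $i>p$, then $F$ is the
    minimal free resolution of a module of finite length.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each $F[x_m^{-1}]$ is a bounded exact complex of free modules, hence
  split exact. So $(F\otimes_RT)[x_m^{-1}]$ is exact. Every prime of
  $T$ misses some $x_m$, which proves a).

  For b), suppose that $H_i(F)\neq0$ for some $i>0$, and take the
  largest such $i$. Then $F_i/\partial F_{i+1}$ has projective
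  dimension at most $p-i$, so it has positive depth by the
  Auslander-Buchsbaum formula. This is impossible, since it contains
  the non-zero module $H_i(F)$ of finite length.
\end{proof}

\subsection{The mapping cone}

\begin{prop}\label{Step}
  Let $F$ be an artinian complex in $p\geq2$ variables and let $z$ be
  an integer. There is an artinian complex $\phi_zF$ in $p-1$
  variables with
$$
\beta_{i,j}(\phi_zF)=
\begin{cases}
  (z-j)\,\beta_{i,j}(F) & \text{if $j\leq z$,}\\
  (j-z)\,\beta_{i+1,j}(F) & \text{if $j>z$.}
\end{cases}
$$
\end{prop}

\begin{proof}
  Let $S=k[y_1,\dots,y_{p-1}]$ and $\nn=(y_1,\dots,y_{p-1})$, and put
  $y_0=y_p=0$. Let $t$ be a new variable of degree zero, and form
  $G=F\otimes_RS[t,t^{-1}]$ by the substitution
$$
x_m\mapsto y_m+ty_{m-1},\qquad 1\leq m\leq p.
$$
  Over $S$, the complex $G$ is free on the elements $et^a$, where $e$
  runs through a homogeneous basis of $F$ and $a\in\mathbb{Z}$. Since
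  $F$ is minimal, $\partial G\subseteq\nn G$. Consider the $S$-spans
$$
A=\langle\, et^a : a\geq0\,\rangle,\qquad
B=\langle\, et^a : a<z-\deg e\,\rangle .
$$
  The first is the subcomplex $F\otimes_RS[t]$. The second is free
  over $S[t^{-1}]$ on the elements $et^{z-1-\deg e}$. The coefficient
  of $e'$ in $\partial e$ is a form of degree $g=\deg e-\deg e'$ in
  the $x_m$, and passing to these rescaled elements multiplies it by
  $t^{-g}$. Thus $B$ is a subcomplex too, isomorphic to
  $F\otimes_RS[t^{-1}]$ for the substitution
  $x_m\mapsto t^{-1}y_m+y_{m-1}$.

  The ideal of $S[t]$ generated by the elements $y_m+ty_{m-1}$
  contains, in turn, $y_1,y_2,\dots,y_{p-1}$. The ideal of $S[t^{-1}]$
  generated by the elements $t^{-1}y_m+y_{m-1}$ contains, in turn,
  $y_{p-1},\dots,y_2,y_1$. By Lemma~\ref{Standard}~a), the complexes
  $A$, $B$ and $G$ therefore become exact when any one of
  $y_1,\dots,y_{p-1}$ is inverted. The same then holds for $G/B$, and
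  for the mapping cone $C$ of the natural map $A\to G/B$,
  $u\mapsto\bar u$, which we index by
$$
C_i=A_i\oplus(G/B)_{i+1},\qquad
\partial(u,v)=(\partial u,\ \bar u-\partial v).
$$

  It remains to make $C$ minimal. An element $u=et^a$ contributes the
  basis element $(u,0)$ to $C$ if $a\geq0$, and the basis element
  $(0,\bar u)$ if $a\geq z-\deg e$. For each $u$ that contributes
  both, replace $(0,\bar u)$ by $\partial(u,0)=(\partial u,\bar u)$.
  We still have a basis, because $(\partial u,0)$ is a combination of
  basis elements that were left alone. These pairs $(u,0)$,
  $\partial(u,0)$ span an exact subcomplex $U$, and we define
  $\phi_zF=C/U$. It is free on the remaining basis elements,
$$
(et^a,0)\ \text{ with }\ 0\leq a<z-\deg e,
\qquad
(0,\overline{et^a})\ \text{ with }\ z-\deg e\leq a<0 .
$$
  Counting them gives the stated Betti numbers. Their differentials
  are of the form $(\partial u,0)$ and $(0,-\overline{\partial u})$,
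  which lie in $\nn C$, so $\phi_zF$ is minimal. Its homology is
  finitely generated and equal to that of $C$. It vanishes when any
  variable of $S$ is inverted, and so it has finite length.
\end{proof}

\begin{example}
  Let $F$ be the Koszul complex on $x_1,x_2$, with
  $\partial e_m=x_me_0$ for $m=1,2$ and
  $\partial e_{12}=x_1e_2-x_2e_1$, and let $z=1$. Here $S=k[y]$,
  $x_1\mapsto y$ and $x_2\mapsto ty$. The remaining basis elements are
  $(e_0,0)$ and $(0,\overline{e_{12}t^{-1}})$. Since $e_2t^{-1}\in B$
  and $(ye_0,\bar e_1)\in U$, we find
$$
\partial(0,\overline{e_{12}t^{-1}})=y\,(0,\bar e_1)
\equiv-y^2(e_0,0)\pmod U .
$$
  Thus $\phi_1F$ resolves $k[y]/(y^2)$, and the degree sequence
  $(0,1,2)$ has become $(0,2)$.
\end{example}

\subsection{Pure resolutions}\label{Existence}
In the same way we can delete any degree from a pure complex.

\begin{proof}[Proof of Theorem~\ref{Main} \textup{a)}]
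  If $\beta(F)=c\,\pi(f)$ and $z$ is a term of the degree sequence
  $f$, then Proposition~\ref{Step} gives $\beta(\phi_zF)=c\,\pi(f')$,
  where $f'$ is $f$ with $z$ deleted. Let $q=d_p-d_0$. The Koszul
  complex on $q$ variables, twisted to begin in degree $d_0$, is an
  artinian complex with diagram
$$
q!\,\pi(d_0,d_0+1,d_0+2,\dots,d_p).
$$
  Delete, one after another, the $q-p$ terms that do not occur in $d$.
  We obtain an artinian complex in $p$ variables with diagram
  $q!\,\pi(d)$. By Lemma~\ref{Standard}~b) it is the minimal free
  resolution of a module $M$ of finite length, and
  $M\otimes_kk[x_{p+1},\dots,x_n]$ is the required Cohen-Macaulay
  module.
\end{proof}

\section{Expansion into pure diagrams}
We will expand a Betti diagram by subtracting a multiple of $\pi(d)$
that clears one entry $(r,d_r)$, raising $d_r$ by one, and repeating.
This could fail if $d_{r+1}=d_r+1$, since the new sequence would not
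be strictly increasing. We begin with the inequality that rules out
such a failure.

\subsection{An inequality for adjacent degrees}
Let $d$ be a degree sequence of codimension $p$, and suppose that
$0\leq r<p$ and $d_{r+1}=d_r+1$. Put
\begin{equation}\label{Functional}
  P(j)=\prod_{l\neq r,r+1}(d_l-j),\qquad
  L_{d,r}(D)=\sum_{i=0}^p\ \sum_{j\leq d_i}(-1)^iP(j)D_{i,j}.
\end{equation}
As $\deg P=p-1$, this is a truncation of one of the sums in
(\ref{HK}).

\begin{prop}\label{Inequality}
  If $M$ is Cohen-Macaulay of codimension $p$, then
  $L_{d,r}(\beta(M))\geq0$.
\end{prop}

\begin{proof}
  After artinian reduction, the minimal free resolution of $M$ is an
  artinian complex in $p$ variables. Apply to it the $p-1$ operations
  $\phi_{d_l}$ with $l\neq r,r+1$. The result is an artinian complex
  $E$ over $k[x]$ with
$$
\beta_{m,j}(E)=|P(j)|\,\beta_{m+q(j),j}(M),
$$
  where $q(j)$ is the number of indices $l\neq r,r+1$ with $d_l<j$.

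  Set $x=1$. By Lemma~\ref{Standard}~a), this turns $E$ into an exact
  complex $V$ of finite dimensional vector spaces. Fix a homogeneous
  basis of $E$, and let $V_m^{\leq j}$ be spanned by the images of the
  basis elements of $E_m$ of degree at most $j$. Since $E$ is minimal,
  $\partial$ maps $V_1^{\leq d_r+1}$ into $V_0^{\leq d_r}$. Since $V$
  is exact, the kernel of $\partial$ on all of $V_1$ has dimension
  $\dim V_2-\dim V_3+\cdots$. Hence
\begin{equation}\label{Rank}
  \dim V_0^{\leq d_r}-\dim V_1^{\leq d_r+1}
  +\dim V_2-\dim V_3+\cdots\ \geq\ 0 .
\end{equation}

  The left-hand side is the sum of $(-1)^m\beta_{m,j}(E)$ over all
  $(m,j)$ with $m\geq\varepsilon(j)$, where $\varepsilon(j)$ is the
  number of indices $l\in\{r,r+1\}$ with $d_l<j$. Substitute
  $i=m+q(j)$; only $0\leq i\leq p$ contributes. We have
  $(-1)^m|P(j)|=(-1)^iP(j)$. The condition $m\geq\varepsilon(j)$ says
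  that at most $i$ of $d_0,\dots,d_p$ are smaller than $j$, that is,
  $j\leq d_i$. So the left-hand side of (\ref{Rank}) equals
  $L_{d,r}(\beta(M))$.
\end{proof}

\subsection{The greedy algorithm}\label{Greedy}

\begin{proof}[Proof of Theorem~\ref{Main} \textup{b)} and \textup{c)}]
  Let $\beta=\beta(M)$, and choose $N>0$ such that $\beta_{i,j}=0$
  whenever $|j-i|\geq N$. All diagrams below are zero outside the
  columns $0\leq i\leq p$. Put $\omega=(N,N+1,\dots,N+p)$. We consider
  pairs consisting of a degree sequence $d\leq\omega$ and a diagram
  $D$ such that
  \begin{enumerate}
  \item[(i)] $\beta-D$ is a non-negative rational combination of
    diagrams $\pi(f)$, where the sequences $f$ form a chain and
    satisfy $f<d$,
  \item[(ii)] $D_{i,j}=0$ for $j<d_i$,
  \item[(iii)] $D_{i,j}\geq0$ for $j<N+i$.
  \end{enumerate}
  One such pair is $d=(-N,-N+1,\dots,-N+p)$, $D=\beta$.

  Given such a pair with $d\neq\omega$, we produce one with a larger
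  $d$. The set $I=\{i : d_i<N+i\}$ is not empty. Let
$$
c=\min_{i\in I}\frac{D_{i,d_i}}{\pi(d)_{i,d_i}}\geq0,
$$
  and let $r$ be the \emph{largest} index in $I$ at which the minimum
  is attained. Then $D'=D-c\,\pi(d)$ satisfies (ii) and (iii), and
  $D'_{r,d_r}=0$. Let $d'$ be $d$ with $d_r$ raised by one. The pair
  $d',D'$ has all the required properties, provided that $d'$ is
  strictly increasing.

  Suppose that it is not, so that $r<p$ and $d_{r+1}=d_r+1$. Then
  $r+1\in I$, and $D'_{r+1,d_{r+1}}>0$ by the choice of $r$. For
  $f\leq d$ the truncation in (\ref{Functional}) omits no entry of
  $\pi(f)$, so $L_{d,r}(\pi(f))=0$ by (\ref{HK}). Hence
  $L_{d,r}(\beta)=L_{d,r}(D')$. By (ii), only the entries $D'_{i,d_i}$
  can contribute to $L_{d,r}(D')$. Moreover $P(d_i)=0$ for
  $i\neq r,r+1$, and $D'_{r,d_r}=0$. Since $P(d_{r+1})$ has exactly
  $r$ negative factors and no zero factor, we get
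$$
L_{d,r}(\beta)=(-1)^{r+1}P(d_{r+1})\,D'_{r+1,d_{r+1}}<0,
$$
  contrary to Proposition~\ref{Inequality}.

  After finitely many steps we therefore reach $d=\omega$. By (i),
  (ii) and the choice of $N$, the diagram $D$ now vanishes outside the
  positions $(i,N+i)$. Also $D_{0,N}=0$, because $\beta_{0,N}=0$ and
  every degree sequence $f<\omega$ has $f_0<N$. By (i), $D$ satisfies
  (\ref{HK}). For each $i\geq1$, the equation given by the polynomial
  $\prod_{l\neq0,i}(N+l-j)$ then shows that $D_{i,N+i}=0$. Thus $D=0$,
  and (i) is the desired expansion once the zero terms are dropped.

  For uniqueness, let $\beta=c_1\pi(d^1)+\dots+c_s\pi(d^s)$ be any
  expansion as in b). Then $d^1_i$ is the least $j$ with
  $\beta_{i,j}\neq0$. Furthermore,
  $c_1\leq\beta_{i,d^1_i}/\pi(d^1)_{i,d^1_i}$ for all $i$, with
  equality if $s=1$ or $d^1_i<d^2_i$. So $\beta$ determines $d^1$ and
  $c_1$, and we conclude by subtracting this term and using induction.

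  Finally, by a) and by taking direct sums, a non-zero non-negative
  rational combination of pure diagrams has a positive multiple that
  is the Betti diagram of a Cohen-Macaulay module of codimension $p$.
  Hence c) follows from b).
\end{proof}

\begin{example}
  Let $M=k[x_1,x_2,x_3]/(x_1,x_2^2,x_3^2)$. With $\beta_{i,j}$ placed
  in column $i$ and row $j-i$, the algorithm gives
$$
\beta(M)=\begin{pmatrix}1&1&-&-\\-&2&2&-\\-&-&1&1\end{pmatrix}
=8\,\pi(0,1,3,5)+8\,\pi(0,2,3,5)+8\,\pi(0,2,4,5).
$$
  At $d=(0,2,3,5)$ the remainder is $D=\beta(M)-8\,\pi(0,1,3,5)$, and
  the entry $(1,2)$ must not run out before the entry $(2,3)$. Both of
  these entries of $\pi(d)$ equal $1/6$, so we need
  $D_{1,2}\geq D_{2,3}$. This is what Proposition~\ref{Inequality}
  provides. We have $P(j)=j(j-5)$ and
$$
6D_{1,2}-6D_{2,3}=L_{d,1}(D)=L_{d,1}(\beta(M))
=4\beta_{1,1}+6\beta_{1,2}-6\beta_{2,3}=4 .
$$
\end{example}

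\end{document}
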